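\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hamb}{H_{\rm amb}}
\newcommand{\Hvan}{H_{\rm van}}
\newcommand{\ev}{{\rm ev}}

\begin{document}

\title[Hyperplane sections of Grassmannians]{Hodge--Tate hyperplane sections of
Grassmannians and semisimple quantum cohomology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galkin, Leung, Li and Xiong determined which smooth hyperplane sections of
complex Grassmannians are of Hodge--Tate type, and which have semisimple small
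quantum cohomology. We give a short proof of both classifications. The first
follows from a quadratic identity applied to the Weyl dimension formula. The
second follows from one quantum relation, obtained by counting lines. Every step
can be checked by hand.
\end{abstract}

\maketitle

\section*{Highlights}
\begin{itemize}
\item Among sets of $n$ integers, intervals have the least variance. This fact
produces the A-D-E condition $(k-2)(n-k-2)<4$.
\item On a smooth hyperplane section of $Gr(k,n)$, with $2\le k\le n-2$, the
tautological bundles satisfy $c(\cS)\star c(\cQ)=1+(-1)^kq\sigma$.
\item Semisimplicity is decided by comparing the total Betti number with a count
of subsets of roots of unity. Only $Gr(3,8)$ needs a further input, namely
monodromy.
\end{itemize}

\section{Introduction}

The small quantum cohomology $QH^*(Y)$ of a Fano manifold $Y$ deforms the cup
product by counts of rational curves. Its semisimplicity is of interest because
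of Dubrovin's conjecture, and it forces $H^*(Y)$ to be of \emph{Hodge--Tate
type}, meaning that $h^{a,b}(Y)=0$ for $a\neq b$ \cite{BaMa,HMT}.

Hyperplane sections of $Gr(k,n)$ in the Pl\"ucker embedding are a natural test
for both properties. For $k=2$ they are symplectic or odd symplectic
Grassmannians, whose quantum cohomology was studied in \cite{ChPe,Pec,Per}. For
$k\geq3$ and $n>3k$, nonzero off-diagonal Hodge numbers were found in
\cite{BFM}. The complete answer is due to Galkin, Leung, Li and Xiong. We reprove
it as \textbf{Theorem \ref{thm:HT}} together with \textbf{Theorem \ref{thm:ss}}.

\begin{thm}[{\cite[Theorem 1.3]{GLLX}}]\label{thm:main}
Suppose $n\geq 2k$, and let $Y\subset Gr(k,n)$ be a smooth hyperplane section.
\begin{enumerate}
\item $H^*(Y)$ is of Hodge--Tate type exactly when $k\leq2$ or $(k,n)$ is one of
$(3,6)$, $(3,7)$, $(3,8)$.
\item $QH^*(Y)$ is generically semisimple exactly when $k=1$, or $k=2$ and $n$ is
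odd, or $(k,n)$ is one of $(2,4)$, $(3,7)$, $(3,8)$.
\end{enumerate}
\end{thm}

In \cite{GLLX}, part (1) is derived from Snow's criterion \cite{Snow}, a
case-by-case classification of large core partitions, Griffiths' residue theory,
and localization computations of the $\chi_y$-genus for five remaining
Grassmannians. We use Euler characteristics throughout, in the manner of
Hirzebruch \cite{Hir}, and control them in all cases by the single identity
\eqref{eq:E}. Behind this identity is the classical comparison of $|\mu+\rho|$
with $|\rho|$, familiar from Kostant \cite{Kos}. The Weyl formula was also
applied to twisted forms on Grassmannians by Gossow and Huchala \cite{GoHu}.
Other vanishing bounds for these forms appear there and in \cite{BCM}.

For part (2), the argument of \cite{GLLX} quotes the case $k=2$ and treats
$Gr(3,6)$ by a Betti number criterion. For $Gr(3,7)$ and $Gr(3,8)$ it establishes
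a quantum Pieri rule, which requires a study of conics based on \cite{BePe}, and
then computes characteristic polynomials and an explicit class in the radical. We
replace all of this by Propositions \ref{prop:whitney} and \ref{prop:points}.
The first is Witten's relation \cite{Wit,SiTi} with $q$ replaced by $q\sigma$.
This substitution is due to Galkin and Iritani (see
\cite[Proposition 1.10]{GLLX}), and was checked by calculation for $Gr(3,7)$ and
$Gr(3,8)$ in \cite{GLLX}. Here it is proved directly by a count of lines, as in
Beauville's work on complete intersections \cite{Bea}. The second shows that
every solution of the relation with $q=1$ and $\sigma\neq0$ occurs in the
spectrum, in the spirit of \cite[Conjecture 1.13]{GLLX}. The idea of finishing
the case $Gr(3,8)$ by monodromy is taken from \cite{GLLX}. We do not discuss
(co)adjoint varieties, for which see \cite{BePe,GLLX,BBP}.

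Section 2 fixes notation and recalls standard facts. Section 3 contains the
proof of Theorem \ref{thm:main}.

\section{Cohomology and semisimplicity}

For $k=1$ we have $Y=\mathbb P^{n-2}$, and both assertions are clear. From now on
$2\leq k\leq n/2$. Put $X=Gr(k,n)$ and $N=\dim X=k(n-k)$, so that
$\dim Y=N-1\geq3$. Let $j:Y\hookrightarrow X$ be the inclusion, $\cS$ and $\cQ$
the tautological subbundle and quotient bundle, and $\sigma=-c_1(\cS)$ the
hyperplane class. We usually omit pullbacks from the notation. Cohomology has
complex coefficients.

\subsection{Classical cohomology}
We use the following consequences of the Lefschetz theorems
\cite[Chapters 1--2]{Voi}. There is an orthogonal decomposition of Hodge
structures
$$H^*(Y)=\Hamb\oplus\Hvan,\qquad \Hamb=j^*H^*(X),\qquad \Hvan\subset H^{N-1}(Y).$$
The space $\Hamb\cap H^{2p}(Y)$ is of type $(p,p)$. Its dimension is $b_{2p}(X)$
if $2p\leq N-1$, and $b_{2p+2}(X)$ if $2p\geq N-1$. Hence
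\begin{equation}\label{eq:amb}
\dim\Hamb=\binom nk-b_{2\lfloor N/2\rfloor}(X).
\end{equation}
Here $b_{2p}(X)$ is the number of partitions of $p$ inside a $k\times(n-k)$
rectangle.

\subsection{Quantum cohomology}
Our reference is \cite{CoKa}. Give $H^{2p}(Y)$ degree $p$. Since
$c_1(Y)=(n-1)\sigma$, the ring $QH^*(Y)=(H^*(Y)[q],\star)$ is graded with
$\deg q=n-1$. All its specializations at $q\neq0$ are therefore isomorphic, and
generic semisimplicity means that the $\Z/(n-1)$-graded algebra
$$\cA:=QH^{\rm ev}(Y)/(q-1)$$
has no nonzero nilpotent element. (By the next proposition, it makes no
difference whether odd classes are included.) The form $\int_Y\alpha\star\beta$
is the Poincar\'e pairing.

\begin{prop}[\cite{BaMa,HMT}]\label{prop:HMT}
If $\cA$ is semisimple, then $H^*(Y)$ is of Hodge--Tate type.
\end{prop}

\begin{proof}
If $Y$ has odd cohomology, choose odd classes with $\int_Y\alpha\cup\beta\neq0$.
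Then $\alpha\star\beta\in\cA$ is nonzero and has square zero. Otherwise, let
$z\in\C^*$ act on $H^{a,b}(Y)$ by $z^{a-b}$. This is an action by automorphisms
of $\cA$, because virtual fundamental classes are algebraic. A semisimple $\cA$
has finitely many automorphisms, so the action is trivial.
\end{proof}

We also need two standard facts on the monodromy group of the family of all
smooth hyperplane sections of $X$. It preserves $\star$ and $\int_Y$, by
deformation invariance of Gromov--Witten invariants \cite{LiTi}. Its space of
invariants in $H^*(Y)$ is exactly $\Hamb$, by the invariant cycle theorem
\cite[Theorem 4.24]{Voi}.

\section{Hyperplane sections of $Gr(k,n)$}

\subsection{Sections of Hodge--Tate type}
For $x\in\Z^n$ put
$$\Delta(x)=\prod_{a<b}\frac{x_b-x_a}{b-a}.$$
The letter $I$ always denotes a $k$-element subset of $\{1,\dots,n\}$, and
$\|I\|:=\sum_{a\in I}a-\binom{k+1}2\geq0$. Let $x(I,\ell)$ be the vector obtained
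from $(1,2,\dots,n)$ by adding $\ell$ to the entries that lie in $I$. For
$m\geq0$, define
$$d_m=\sum_{\ell\geq1}\ \sum_{\|I\|=m-\ell}\Delta\big(x(I,\ell)\big).$$

\begin{prop}\label{prop:euler}
For $0\leq m\leq(N+1)/2$, we have
$$\sum_{p<m}\dim\Hvan^{p,N-1-p}=(-1)^Nd_m.$$
\end{prop}

\begin{proof}
Write $\Sigma^\alpha$ for Schur functors. Bott's theorem
(\cite{Bott}, \cite[Corollary 4.1.9]{Wey}) and the Weyl dimension formula give
$$\chi(X,\Sigma^\alpha\cS\otimes\Sigma^\beta\cQ^*)
=\Delta(1+\alpha_k,\dots,k+\alpha_1,\;k+1-\beta_1,\dots,n-\beta_{n-k}).$$
By the Cauchy formula, $\Omega_X^i=\bigwedge^i(\cS\otimes\cQ^*)$ is the sum of the
bundles $\Sigma^\lambda\cS\otimes\Sigma^{\lambda'}\cQ^*$, where $\lambda$ runs
over the partitions of $i$ in a $k\times(n-k)$ rectangle and $\lambda'$ is the
transpose. For $(\alpha,\beta)=(\lambda,\lambda')$, the argument of $\Delta$ is
the Grassmannian permutation of $\lambda$. It has $i$ inversions, its first $k$
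entries form a set $I$ with $\|I\|=i$, and each such $I$ occurs once. Twisting by
$\mathcal O(-\ell)=(\det\cS)^\ell$ adds $\ell$ to these $k$ entries. As $\Delta$
is alternating,
$$(-1)^i\chi(X,\Omega_X^i(-\ell))=\sum_{\|I\|=i}\Delta\big(x(I,\ell)\big).$$

Now apply repeatedly the twists of the exact sequences
$$0\to\Omega_Y^{i-1}(-1)\to\Omega_X^i|_Y\to\Omega_Y^i\to0,\qquad
0\to\Omega^i_X(-1)\to\Omega_X^i\to\Omega_X^i|_Y\to0.$$
We obtain
\begin{align*}
(-1)^p\chi(Y,\Omega_Y^p)
&=\sum_{i=0}^p(-1)^i\Big(\chi(X,\Omega_X^i(i-p))-\chi(X,\Omega_X^i(i-p-1))\Big)\\
&=b_{2p}(X)+d_p-d_{p+1}.
\end{align*}
For $2p\leq N-1$, the left side equals
$b_{2p}(X)+(-1)^{N-1}\dim\Hvan^{p,N-1-p}$. Sum over $p<m$ and use $d_0=0$.
\end{proof}

The next lemma is elementary. Its proof is given in Section \ref{sec:lemma}.

\begin{lemma}\label{lem:d}
\leavevmode
\begin{enumerate}
\item If $N<2n$, then $d_m=0$ for all $m\leq N/2$.
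\item If $N\geq2n$, then $d_n\neq0$.
\item If $(k,n)=(3,8)$, then $d_8=\pm1$.
\end{enumerate}
\end{lemma}

\begin{thm}\label{thm:HT}
$H^*(Y)$ is of Hodge--Tate type if and only if $N<2n$, that is, if and only if
$k=2$ or $(k,n)\in\{(3,6),(3,7),(3,8)\}$. Moreover, $\Hvan=0$ for $k=2$ and for
$(k,n)=(3,7)$, while $\dim\Hvan=1$ for $(k,n)=(3,8)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:euler} and Hodge symmetry, $H^*(Y)$ is of Hodge--Tate
type if and only if $d_m=0$ for all $m\leq N/2$. By Lemma \ref{lem:d} (1) and
(2), this is equivalent to $N<2n$. The inequality reads $(k-2)(n-k-2)<4$, which
gives the list. For $k=2$ and for $(3,7)$, the dimension $N-1$ is odd, so
$\Hvan=0$. For $(3,8)$, Proposition \ref{prop:euler} applies with $m=8$ and gives
$\dim\Hvan=|d_8|=1$.
\end{proof}

\subsection{Quantum Whitney relation for $Y$}

\begin{prop}\label{prop:whitney}
In $QH^*(Y)$, the total Chern classes satisfy
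$$c(\cS)\star c(\cQ)=1+(-1)^kq\sigma.$$
\end{prop}

\begin{proof}
All terms of the product have degree at most $n<2\deg q$. It therefore equals
$1+q\gamma$ for some $\gamma\in H^0(Y)\oplus H^2(Y)\subset\Hamb$, and only lines
contribute to $\gamma$.

Lines in $X$ are parametrized by $F=Fl(k-1,k+1;n)$, with tautological bundles
$V_-\subset V_+$. The universal line is $U=Fl(k-1,k,k+1;n)$, with projections
$\pi:U\to F$ and $\ev:U\to X$. Over $X$, the variety $U$ is the fibre product of
a $\mathbb P^{k-1}$-bundle and a $\mathbb P^{n-k-1}$-bundle, whose relative
hyperplane classes are
$$u=c_1(\cS/V_-),\qquad v=-c_1(V_+/\cS).$$
Both have degree $-1$ on the fibres of $\pi$. For $\alpha\in H^*(X)$, put
$\tilde\alpha=\pi_*\ev^*\alpha$.

The lines in $Y$ are the zeros of a section of
$\mathcal E=\pi_*\ev^*\mathcal O(1)=\det V_-^*\otimes(V_+/V_-)^*$. This bundle is
generated by $H^0(X,\mathcal O(1))$, and its Chern roots on $U$ are $\sigma$ and
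$\sigma+u+v$. By deformation invariance we may take $Y$ general. The zero scheme
is then smooth of the expected dimension, so for $\alpha,\beta,\delta\in H^*(X)$,
$$\langle\alpha,\beta,\delta\rangle^Y_1
=\int_F\tilde\alpha\,\tilde\beta\,\tilde\delta\;c_2(\mathcal E)
=\int_U\tilde\alpha\,\tilde\beta\,(\sigma+u+v)\,\sigma\,\delta
=\int_Y\delta\cup\ev_*\big(\tilde\alpha\,\tilde\beta\,(\sigma+u+v)\big).$$

Take $\alpha=c(\cS)$ and $\beta=c(\cQ)$. On $U$ they equal $c(V_-)(1+u)$ and
$(1-v)/c(V_+)$, so
$$\tilde\alpha\,\tilde\beta=-\frac{c(V_-)}{c(V_+)}=-\frac1{(1+u)(1-v)}.$$
Since the Poincar\'e pairing is nondegenerate on $\Hamb$, we get
$$\gamma=-j^*\ev_*\frac{\sigma+u+v}{(1+u)(1-v)}
=-j^*\ev_*\left(\frac{\sigma}{(1+u)(1-v)}+\frac1{1-v}-\frac1{1+u}\right).$$
Each of the last two fractions is pulled back from one factor of the fibre
product. The other factor has fibres of positive dimension, so $\ev_*$ kills both
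fractions. The first fraction pushes forward to $(-1)^{k-1}\sigma$ modulo classes
of degree at least $2$. Hence $\gamma=(-1)^k\sigma$.
\end{proof}

Let $\cB\subset\cA$ be the subalgebra generated by the Chern classes of $\cS$ and
$\cQ$. By a \emph{point} of an algebra we mean a unital homomorphism to $\C$.
With $\mu_n$ the group of $n$-th roots of unity, set
$$M=\frac{n-1}{n}\cdot
\#\Big\{J\subset\mu_n\ :\ |J|=k,\ \sum_{\zeta\in J}\zeta\neq0\Big\}.$$

\begin{prop}\label{prop:points}
We have $\dim\cB\geq\dim\Hamb$. The algebra $\cB$ has exactly $M$ points with
$\sigma\neq0$, and at most one point with $\sigma=0$.
\end{prop}

\begin{proof}
Let $R$ be the quotient of $\C[s_1,\dots,s_k,s'_1,\dots,s'_{n-k},q]$ obtained by
equating the coefficients of the powers of $z$ in
$$(z^k+s_1z^{k-1}+\dots+s_k)(z^{n-k}+s'_1z^{n-k-1}+\dots+s'_{n-k})
=z^n+(-1)^kq\sigma,$$
where $\sigma:=-s_1$. It is graded by $\deg s_i=\deg s_i'=i$ and $\deg q=n-1$,
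and $R/qR$ is the Borel presentation of $H^*(X)$. By Proposition
\ref{prop:whitney}, the assignment $s_i\mapsto c_i(\cS)$, $s_i'\mapsto c_i(\cQ)$
defines a graded $\C[q]$-algebra map $\phi:R\to QH^*(Y)$. It reduces to $j^*$
modulo $q$, and its image at $q=1$ is $\cB$. Thus every nonzero homogeneous class
in $\Hamb$ is the top-degree term of an element of $\cB$. This proves the first
claim.

\emph{Points of $R/(q-1)$.} These are the monic polynomials $f$ of degree $k$
that divide $z^n+(-1)^k\sigma$, where $\sigma$ is the sum of the roots of $f$. If
$\sigma=0$, then $f=z^k$. Those with $\sigma\neq0$ are the polynomials
$$f=\prod_{\zeta\in J}(z-\xi\zeta),\qquad J\subset\mu_n,\quad |J|=k,\quad
\xi^{n-1}=(-1)^{k-1}\sum_{\zeta\in J}\zeta\neq0.$$
Each of them arises from exactly $n$ pairs $(\xi,J)$, one for each root $\xi$ of
$z^n+(-1)^k\sigma$. So there are $M$ of them.

\emph{These $M$ points factor through $\cB$.} Let $\psi:R\to\C$ be one of them,
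and let $a\in\ker\phi$ be homogeneous. We show that $\psi(a)=0$ by induction on
$\deg a$, the case of negative degree being trivial. The class
$\bar a\in H^*(X)$ satisfies $j^*\bar a=0$, so $\sigma\bar a=j_*j^*\bar a=0$.
Hence
$$\sigma a=qa'\quad\text{in }R,\qquad \deg a'=\deg a-(n-2)<\deg a.$$
As $q$ is not a zero divisor in $QH^*(Y)$, we have $a'\in\ker\phi$. By induction
$\psi(a')=0$, and $\psi(\sigma)\neq0$ gives $\psi(a)=0$.

Finally, the images of such elements $a$ span the kernel of $R/(q-1)\to\cB$.
Indeed, this kernel is $\Z/(n-1)$-graded, each of its homogeneous elements lifts
to a homogeneous element of $R$, and a homogeneous element of $QH^*(Y)$ that
vanishes at $q=1$ is zero.
\end{proof}

\subsection{Semisimplicity}

\begin{thm}\label{thm:ss}
The algebra $\cA$ is semisimple if and only if $k=2$ and $n$ is odd, or
$(k,n)\in\{(2,4),(3,7),(3,8)\}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:HMT}, only the pairs listed in Theorem \ref{thm:HT} need
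to be considered. Two complex numbers of modulus one have sum zero exactly when
they are opposite, and three exactly when they form an equilateral triangle. So
for $k\in\{2,3\}$, the number of $k$-subsets of $\mu_n$ with sum zero is $n/k$ if
$k\mid n$, and zero otherwise. This determines $M$.

The Betti number in \eqref{eq:amb} is $\lfloor n/2\rfloor$ for $k=2$. For $k=3$
and $n=6,7,8$ it is $3,5,6$, counting the partitions
$$\{31,22,211\},\qquad\{42,411,33,321,222\},\qquad\{52,511,43,421,331,322\}.$$
Together with Theorem \ref{thm:HT}, this gives the following table, in which
$m\geq2$.
$$
\begin{array}{|c|c|c|c|}\hline
(k,n)&M&\dim\Hamb&\dim\Hvan\\\hline\hline
(2,2m+1)&2m^2&2m^2&0\\\hline
(2,2m)&(2m-1)(m-1)&2m(m-1)&0\\\hline
(3,6)&15&17&\text{not needed}\\\hline
(3,7)&30&30&0\\\hline
(3,8)&49&50&1\\\hline
\end{array}
$$

For $(2,2m)$ with $m\geq3$, and for $(3,6)$, Proposition \ref{prop:points} shows
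that $\cB$ has dimension at least $M+2$ but at most $M+1$ points. It therefore
contains a nonzero nilpotent element, and $\cA$ is not semisimple.

In the remaining cases $\dim\cA\leq M+2$, with equality only for $(3,8)$. Write
$\cA=\cA_\times\times\cA_0$, where $\sigma$ is invertible on the first factor and
nilpotent on the second. Thus $\cA_\times=\sigma^{\star e}\star\cA$ for large
$e$, and it contains the analogous factor $\cB_\times$ of $\cB$. Multiplication
by $\sigma$ permutes the $n-1$ graded pieces of $\cA_\times$ cyclically, so $n-1$
divides $\dim\cA_\times$. By the table it also divides $M$. Since $n-1\geq3$ and
$$M\leq\dim\cB_\times\leq\dim\cA_\times\leq M+2,$$
both dimensions equal $M$. As $\cB_\times$ has $M$ points, we conclude that
$\cA_\times=\cB_\times\cong\C^M$. Unless $(k,n)=(3,8)$, we have
$\dim\cA_0\leq1$, and $\cA$ is semisimple.

Let $(k,n)=(3,8)$, so that $\dim\cA_0=2$. Since $\Hvan\neq0$, some monodromy
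operator $T$ is not the identity. It fixes the generators of $\cB$, so it fixes
$\cA_\times$ pointwise and restricts to an automorphism of $\cA_0$. Suppose that
$\cA_0$ is not semisimple. Then $\cA_0=\C[\varepsilon]/(\varepsilon^2)$ and
$T\varepsilon\in\C\varepsilon$. The line $\C\varepsilon$ is an ideal of $\cA$, so
$\int_Y\varepsilon\neq0$ by Poincar\'e duality. As $T$ preserves $\int_Y$, we get
$T\varepsilon=\varepsilon$. Thus $T$ is the identity, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:d}}\label{sec:lemma}
For $x\in\Z^n$, consider the symmetric function
$$E(x)=\sum_{a<b}(x_b-x_a)^2-\sum_{a<b}(b-a)^2.$$
Suppose that $\Delta(x)\neq0$, and sort the entries as $y_1<\dots<y_n$. Then
$y_b-y_a\geq b-a$ for $a<b$. If $y_{i+1}-y_i\geq2$ for some $i$, the inequality
is strict for at least $i(n-i)\geq n-1$ pairs, and each of them contributes at
least $3$ to $E$. Hence
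\begin{equation}\label{eq:gap}
\Delta(x)\neq0\ \text{ and }\ E(x)<3(n-1)\quad\Longrightarrow\quad
\{x_1,\dots,x_n\}\text{ is an interval and }E(x)=0.
\end{equation}

Now let $x=x(I,\ell)$ index a term of $d_m$, so that $\|I\|=m-\ell$ and
$1\leq\ell\leq m$. From
$\sum_{a<b}(x_b-x_a)^2=n\sum x_a^2-(\sum x_a)^2$ we get
\begin{equation}\label{eq:E}
\begin{aligned}
E(x)&=n\Big(2\ell\sum_{a\in I}a+k\ell^2\Big)-k\ell\, n(n+1)-k^2\ell^2\\
&=\ell\,\big(n(2m-N)+\ell(N-2n)\big).
\end{aligned}
\end{equation}

If $N<2n$ and $m\leq N/2$, then $E(x)<0$, so every term vanishes by
\eqref{eq:gap}. This proves (1).

For the other two parts take $m=n$, so that $E(x)=\ell(n-\ell)(2n-N)$. There is
exactly one term with $\ell=n$. It has $I=\{1,\dots,k\}$, its entries form the
interval $\{k+1,\dots,k+n\}$, and so it equals $\pm1$. For $(k,n)=(3,8)$ and
$\ell<8$ we have $0<E(x)=\ell(8-\ell)\leq16<21$, so all other terms vanish by
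\eqref{eq:gap}. This proves (3).

Finally, let $N\geq2n$. It suffices to show that all nonzero terms of $d_n$ are
equal. Such a term has $E(x)\leq0$, so \eqref{eq:gap} gives $x_a=w(a)+t$ for a
permutation $w$ of $\{1,\dots,n\}$ and an integer $t$. Then
$\Delta(x)=\operatorname{sgn}w$. Summing the entries gives $t/\ell=k/n$, so $t$
has order $r=n/\gcd(k,n)$ in $\Z/\ell$. We have $w(a)\equiv a-t\pmod\ell$.
Moreover, $w$ is increasing on each residue class modulo $\ell$, because
$x_a\leq a+\ell\leq x_{a+\ell}$. Therefore $w^r$ maps each residue class
increasingly to itself and is the identity, whereas $w^i$ has no fixed point for
$0<i<r$. All cycles of $w$ thus have length $r$, and $\operatorname{sgn}w$
depends only on $k$ and $n$. This proves (2). \qed

\begin{thebibliography}{GLLX}

\bibitem[BaMa]{BaMa} A. Bayer and Yu. I. Manin, \emph{(Semi)simple exercises in
quantum cohomology}, The Fano Conference, Univ. Torino, 2004, 143--173.

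\bibitem[Bea]{Bea} A. Beauville, \emph{Quantum cohomology of complete
intersections}, Mat. Fiz. Anal. Geom. 2 (1995), 384--398.

\bibitem[BBP]{BBP} V. Benedetti, S. Billi and N. Perrin, \emph{Monodromy and big
quantum cohomology of hyperplane sections of (co)adjoint varieties},
arXiv:2610.26037.

\bibitem[BePe]{BePe} V. Benedetti and N. Perrin, \emph{Cohomology of hyperplane
sections of (co)adjoint varieties}, arXiv preprint, 2022.

\bibitem[BFM]{BFM} M. Bernardara, E. Fatighenti and L. Manivel, \emph{Nested
varieties of K3 type}, arXiv:1912.03144.

\bibitem[BCM]{BCM} I. Biswas, P.-E. Chaput and C. Mourougane, \emph{Stability of
restrictions of cotangent bundles of irreducible Hermitian symmetric spaces of
compact type}, arXiv:1504.03853.

\bibitem[Bott]{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66
(1957), 203--248.

\bibitem[ChPe]{ChPe} P.-E. Chaput and N. Perrin, \emph{On the quantum cohomology
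of adjoint varieties}, Proc. Lond. Math. Soc. 103 (2011), 294--330.

\bibitem[CoKa]{CoKa} D. Cox and S. Katz, \emph{Mirror symmetry and algebraic
geometry}, Amer. Math. Soc., 1999.

\bibitem[GLLX]{GLLX} S. Galkin, N. C. Leung, C. Li and R. Xiong, \emph{A-D-E
diagrams, Hodge--Tate hyperplane sections and semisimple quantum cohomology},
with an appendix by P. Belmans and M. Reineke, arXiv:2509.01101.

\bibitem[GoHu]{GoHu} F. Gossow and A. Huchala, \emph{Bounded core partitions and
Borel--Weil--Bott}, arXiv:2510.17239.

\bibitem[HMT]{HMT} C. Hertling, Yu. I. Manin and C. Teleman, \emph{An update on
semisimple quantum cohomology and $F$-manifolds}, Proc. Steklov Inst. Math. 264
(2009), 62--69.

\bibitem[Hir]{Hir} F. Hirzebruch, \emph{Topological methods in algebraic
geometry}, Springer, 1966.

\bibitem[Kos]{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

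\bibitem[LiTi]{LiTi} J. Li and G. Tian, \emph{Virtual moduli cycles and
Gromov--Witten invariants of algebraic varieties}, J. Amer. Math. Soc. 11 (1998),
119--174.

\bibitem[Pec]{Pec} C. Pech, \emph{Quantum cohomology of the odd symplectic
Grassmannian of lines}, J. Algebra 375 (2013), 188--215.

\bibitem[Per]{Per} N. Perrin, \emph{Semisimple quantum cohomology of some Fano
varieties}, arXiv preprint, 2014.

\bibitem[SiTi]{SiTi} B. Siebert and G. Tian, \emph{On quantum cohomology rings of
Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. 1 (1997),
679--695.

\bibitem[Snow]{Snow} D. Snow, \emph{Cohomology of twisted holomorphic forms on
Grassmann manifolds and quadric hypersurfaces}, Math. Ann. 276 (1986), 159--176.

\bibitem[Voi]{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry
II}, Cambridge Univ. Press, 2003.

\bibitem[Wey]{Wey} J. Weyman, \emph{Cohomology of vector bundles and syzygies},
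Cambridge Univ. Press, 2003.

\bibitem[Wit]{Wit} E. Witten, \emph{The Verlinde algebra and the cohomology of
the Grassmannian}, Geometry, topology, and physics, Int. Press, 1995, 357--422.

\end{thebibliography}

\end{document}
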